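\documentclass{article}

\usepackage[cm]{fullpage}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumitem}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\algrenewcommand{\algorithmiccomment}[1]{\hfill[{\textit{#1}}]}
\usepackage[colorlinks]{hyperref}

\newcommand{\M}{\mathscr{M}}
\renewcommand{\L}{\mathscr{L}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\set}[2]{\{#1:#2\}}
\newcommand{\genset}[1]{\langle#1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title{Listing the maximal subsemigroups of a finite semigroup\\
with polynomial delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A \textit{maximal subsemigroup} of a semigroup is a maximal element of its set
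  of proper subsemigroups. Donoven, Mitchell, and Wilson gave an algorithm that
  finds the maximal subsemigroups of a finite semigroup, assuming a method for
  finding maximal subgroups, and without a bound on its running time. We show
  that the maximal subsemigroups of any semigroup of order $n$, or just those
  containing a prescribed subset, can be listed with delay $O(n^{3/2})$ after a
  polynomial-time precomputation. No group-theoretic oracle is needed.

  We also determine, to within an additive constant, the greatest number of
  maximal subsemigroups of a semigroup of order $n$. It has order of magnitude
  $7^{\sqrt{n/7}}$, and it follows that the worst-case running time of the
  algorithm is optimal up to a constant factor. A largest proper subsemigroup,
  and the Frattini subsemigroup, can be found in polynomial time.

  The algorithm has two ingredients. The first lists the maximal subgroups of a
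  finite group in time polynomial in its order. The second is a single
  group-labelled bipartite graph for each regular $\J$-class, from which the
  maximal subsemigroups are read off without any search that can fail.
\end{abstract}

\section{Introduction}

A \textit{subsemigroup} of a semigroup $S$ is a subset, possibly empty, that is
closed under multiplication. It is \textit{maximal} if it is proper and $S$ is
the only subsemigroup that strictly contains it. All semigroups and groups in
this paper are finite.

The forms that a maximal subsemigroup can take were found by Graham, Graham, and
Rhodes~\cite{GGR}. Donoven, Mitchell, and Wilson~\cite{DMW} turned this
classification into an algorithm, which was subsequently used to find the
maximal subsemigroups of many families of monoids~\cite{EKMW}. That algorithm is
the closest earlier work. It is also the central subject of Wilson's
thesis~\cite{Wilson}; our comparisons are with~\cite{DMW}, as we have not
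consulted the full text of the thesis.

The performance of the algorithm is assessed in~\cite{DMW} by experiment, and
three things stand in the way of a guarantee. First, the maximal subgroups of
the group $\H$-classes are assumed to be available. Second, the maximal
subsemigroups that meet every $\H$-class are selected from those of a principal
factor, which may be exponentially more numerous (Example~\ref{ex-monomial});
the authors remark that the selection can be built into the search, but give no
details. Third, most of the others are found among the maximal cliques of a
graph, subject to side conditions that involve three further graphs. The search
uses a pruned form of the Bron--Kerbosch Algorithm, whose delay on general
graphs is exponential~\cite{CT}. We know of no earlier algorithm whose running
time is shown to be polynomial in $|S|$ and the number of maximal subsemigroups.

The main purpose of this paper is to prove a stronger bound. The \textit{delay}
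of a listing algorithm is the longest time that it takes to produce the next
output, or to report that there is none. We use a random access machine with
words of $O(\log |S|)$ bits, and subsets of $S$ are output as characteristic
vectors. If $S$ is given by generators, then its multiplication table is
obtained with polynomially many (in $|S|$) multiplications and comparisons.

\begin{thm}\label{thm-list}
  There is a deterministic algorithm that, given the multiplication table of a
  semigroup $S$ of order $n$ and a subset $Y$ of $S$, lists each maximal
  subsemigroup of $S$ containing $Y$ exactly once. It uses polynomial space, and
  after a polynomial-time precomputation its delay is $O(n^{3/2})$.
\end{thm}

To bound the total time we need the greatest number $f(n)$ of maximal
subsemigroups of a semigroup of order $n$. The corresponding number for maximal
cliques in graphs was found by Moon and Moser~\cite{MM}, and for maximal
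subgroups of groups it is $O(n^{3/2})$~\cite{LPS}. Define $\Phi(r)=0$ for
$0\leq r<7$, and
\[
  \Phi(r)=7^{m-1}+2^m-2+\Phi(r-7m^2),\qquad m=\big\lfloor\sqrt{r/7}\big\rfloor,
  \qquad\text{for } r\geq 7.
\]
We write $B(G,m)$ for the Brandt semigroup of dimension $m$ over a group $G$,
and $C_7$ for the cyclic group of order $7$.

\begin{thm}\label{thm-count}
  There is a constant $C$ such that $\Phi(n-1)\leq f(n)\leq\Phi(n-1)+C$ for all
  $n\geq 1$. In particular, $f(n)=\Theta\big(7^{\sqrt{n/7}}\big)$. For all
  sufficiently large $m$ we have $f(7m^2+1)=7^{m-1}+2^m-2$, and $B(C_7,m)$ is the
  only semigroup of order $7m^2+1$ attaining this value, up to isomorphism.
\end{thm}

Consequently the algorithm runs in total time $O\big(n\,7^{\sqrt{n/7}}\big)$,
which is the length of its output in the worst case. Some questions can be
answered without producing the list at all. For groups, the first part of the
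next theorem (with $Y=\varnothing$) is due to Skresanov~\cite{Skresanov}.

\begin{thm}\label{thm-largest}
  Given the multiplication table of $S$ and a subset $Y$ that does not generate
  $S$, the following can be found in polynomial time: a proper subsemigroup of
  largest order among those containing $Y$; and the intersection of the maximal
  subsemigroups containing $Y$.
\end{thm}

The paper is arranged as follows. The rest of this section fixes notation.
Section~\ref{sec-groups} deals with maximal subgroups; it is the only place where
the Classification of Finite Simple Groups is used, and Theorem~\ref{thm-count}
does not depend on it. In Section~\ref{sec-semigroups} we describe the maximal
subsemigroups by means of one graph and prove Theorem~\ref{thm-list}.
Theorem~\ref{thm-count} is proved in Section~\ref{sec-count}.
Section~\ref{sec-performance} contains the bound on the total time, the proof of
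Theorem~\ref{thm-largest}, and two hardness results.

We follow~\cite{Howie} for Green's relations $\L$, $\R$, $\H$, and $\J$, and
$S^1$ denotes $S$ with a new identity $1$ adjoined. Finite semigroups are
\textit{stable}: if $xy\,\J\,x$ then $xy\,\R\,x$, and if $yx\,\J\,x$ then
$yx\,\L\,x$. By the Rees Theorem~\cite[Theorem 3.2.3]{Howie}, a regular $\J$-class
$J$ can be identified with $I\times G\times\Lambda$, where $G$ is a group and $I$
and $\Lambda$ are disjoint sets indexing the $\R$-classes $R_i$ and the
$\L$-classes $L_\lambda$ of $J$. There is a matrix $P=(p_{\lambda,i})$ over
$G\cup\{0\}$, with no zero row or column, such that
$(j,g,\lambda)(i,h,\mu)$ equals $(j,gp_{\lambda,i}h,\mu)$ if
$p_{\lambda,i}\neq0$, and lies outside $J$ otherwise. Green's relations and these
coordinates are computed from the multiplication table in polynomial time by
following the proof of that theorem. For proper, possibly empty, subsets
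$A\subsetneq\Lambda$ and $B\subsetneq I$ we write
\[
  M(A,B)=(S\setminus J)\cup(I\times G\times A)\cup(B\times G\times\Lambda).
\]
Note that $M(A,B)\subseteq M(A',B')$ if and only if $A\subseteq A'$ and
$B\subseteq B'$. We need the following part of the classification.

\begin{prop}[\cite{GGR}; see Lemma 1.3 and Proposition 1.4 in~\cite{DMW}]
  \label{prop-ggr}
  If $M$ is a maximal subsemigroup of $S$, then $S\setminus M$ lies in a single
  $\J$-class $J$. If $J$ is not regular, then $M=S\setminus J$. If $J$ is
  regular, then either $M$ meets every $\H$-class of $J$, or $M=M(A,B)$ for some
  $A\subsetneq\Lambda$ and $B\subsetneq I$.
\end{prop}

In this situation $M$ is said to \textit{arise from} $J$.

\section{Finite groups}\label{sec-groups}

In this section, we show that the maximal subgroups of a group $G$, given by its
multiplication table, can be listed in time polynomial in $|G|$. For simple
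groups this was observed in~\cite[Lemma 1]{Skresanov}. The reduction to almost
simple groups follows the lines laid down by Aschbacher and Scott~\cite{AS} and
Kov\'acs~\cite{Kovacs}, on which the practical algorithms~\cite{CH,EH} also rest.
We have not found the polynomial bound in the literature, and so we give a proof.
It uses the following results.

\begin{prop}\label{prop-facts}
  \begin{enumerate}[label=\emph{(\roman*)}]
    \item Every simple group is generated by two elements; see~\cite{AG}.
    \item Every maximal subgroup of an almost simple group is generated by six
      elements~\cite{BLS}.
    \item There is a constant $\kappa$ such that every group $G$ has at most
      $\kappa|G|^{3/2}$ maximal subgroups~\cite{LPS}.
    \item Let $D$ be a subgroup of a direct product $T_1\times\cdots\times T_k$
      of non-abelian simple groups that projects onto every factor. Then there is
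      a partition of $\{1,\ldots,k\}$ such that $D$ is the direct product, over
      the parts $\pi$, of full diagonal subgroups of
      $\prod_{j\in\pi}T_j$~\cite{Scott}.
  \end{enumerate}
\end{prop}

Generated subgroups, normal closures, centralizers, normalizers, and quotients
are computed in polynomial time by brute force. So are minimal normal subgroups,
which are the minimal ones among the normal closures of non-identity elements,
and hence so is a chief series. By~(i), there are at most $|T|^2$ isomorphisms
from a simple group $T$ to a given group, and they can be listed in polynomial
time. Finally, a proper subgroup $M$ is maximal if and only if $\genset{M,g}=G$
for all $g\notin M$. It is therefore always enough to produce, in polynomial
time, a list of subgroups that includes the maximal subgroups being sought.

\begin{lem}\label{lem-simple}
  Let $T$ be a non-abelian simple normal subgroup of $G$. The maximal subgroups
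  of $G$ not containing $T$ can be listed in polynomial time.
\end{lem}
\begin{proof}
  Let $Q$ be such a subgroup and let $C=C_G(T)$, so that $G=QT$ and
  $TC=T\times C$. If $C\leq Q$, then $Q/C$ is maximal in the almost simple group
  $G/C$, and we find it by trying all $6$-tuples of elements.

  Otherwise $G=QC$. Then $Q\cap T$ is normal in $G$, and so it is trivial. The
  subgroup $D=Q\cap TC$ satisfies $DT=DC=TC$ and $D\cap T=1$. Hence
  $D=\set{\theta(c)c}{c\in C}$ for an epimorphism $\theta:C\to T$. If $D$ were
  normal in $G$, then $[D,T]\leq D\cap T=1$ and $\theta$ would be trivial. As $D$
  is normal in $Q$, it follows that $Q=N_G(D)$.

  It remains to list the epimorphisms $\theta:C\to T$. Fix a chief series
  $1=C_0<\cdots<C_t=C$ of $C$. Let $Z=\ker\theta$, and let $C_j$ be the largest
  term contained in $Z$. Then $C_{j+1}Z=C$ and $C_{j+1}\cap Z=C_j$. So $C/C_j$ is
  the direct product of $Z/C_j$ and $C_{j+1}/C_j\cong T$, and $Z$ is the
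  centralizer in $C$ of $C_{j+1}/C_j$. Thus there are at most $t$ candidates for
  $Z$, and for each of them we list the isomorphisms $C/Z\to T$.
\end{proof}

\begin{lem}\label{lem-minimal}
  Let $N$ be a minimal normal subgroup of $G$. The maximal subgroups of $G$ not
  containing $N$ can be listed in polynomial time.
\end{lem}
\begin{proof}
  Suppose first that $N$ is an elementary abelian $p$-group. Then the subgroups in
  question are exactly the complements of $N$. Fix a section $s:G/N\to G$. The
  complements are the sets $\set{s(x)z(x)}{x\in G/N}$, where $z:G/N\to N$
  satisfies
  \[
    z(xy)=\big(s(xy)^{-1}s(x)s(y)\big)\,z(x)^{s(y)}\,z(y)
    \qquad\text{for all } x,y\in G/N.
  \]
  This is a system of linear equations over $\mathbb{F}_p$ of polynomial size. It
  has at most $\kappa|G|^{3/2}$ solutions by Proposition~\ref{prop-facts}(iii),
  and we list them by Gaussian elimination.

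  Now suppose that $N=T_1\times\cdots\times T_k$ with the $T_j$ non-abelian
  simple, and let $M$ be a maximal subgroup with $N\not\leq M$. Since $G=MN$, there
  are $m_j\in M$ with $T_1^{m_j}=T_j$. Let $D=M\cap N$ and let $E$ be the
  projection of $D$ to $T_1$. The projection of $D$ to $T_j$ is $E^{m_j}$.

  \textbf{Case 1: $E=T_1$.} Here $1<D<N$, so $D$ is not normal in $G$ and
  $M=N_G(D)$. The partition in Proposition~\ref{prop-facts}(iv) is determined by
  $D$. It is therefore invariant under $M$, hence under $G$, and so it is
  determined by the part containing $1$. This leaves at most $2^k\leq|N|$
  partitions. For each of them, $D$ is specified by at most $k$ isomorphisms
  between factors, and there are at most $|T_1|^{2k}=|N|^2$ choices. We try them
  all.

  \textbf{Case 2: $E\neq T_1$.} Let $H=N_G(T_1)$, $K=T_2\cdots T_k$, and
  $Q=(M\cap H)K$. Then $H=(M\cap H)N=QT_1$. Also $Q\cap N=DK=EK$, and so
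  $Q\cap T_1=E$ and $Q\neq H$.

  We claim that $Q$ is maximal in $H$. Suppose that $Q<Q'<H$, and put
  $E'=Q'\cap T_1$. Then $Q'=QE'$, and so $E<E'<T_1$. Since $M\cap H$ normalizes
  $E'$, the group $M$ normalizes $D'=\prod_j (E')^{m_j}$. Moreover $D<D'<N$ and
  $MD'\cap N=D'$. Hence $M<MD'<G$, a contradiction. The claim shows that $Q/K$ is
  on the list obtained by applying Lemma~\ref{lem-simple} to $H/K$ and $T_1K/K$.

  We recover $M$ from $Q$. The set $\mathcal{Q}=\{Q^{m_1},\ldots,Q^{m_k}\}$
  consists of all $M$-conjugates of $Q$, and so $M$ stabilizes it. Suppose that
  $T_1$ also stabilizes it. For $t\in T_1$, the group $Q^t$ does not contain $T_1$,
  whereas $Q^{m_j}$ does when $j\neq1$. So $Q^t=Q^{m_1}=Q$, and $Q$ is normal in
  $H$. Being maximal, it has prime index, which is impossible since $H/Q$ is a
  quotient of $T_1$. Therefore $M$ is the stabilizer of $\mathcal{Q}$ in $G$.
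  Finally, fix $g_j\in G$ with $T_1^{g_j}=T_j$. Then $m_j\in Hg_j=QT_1g_j$, and so
  $Q^{m_j}=Q^{t_jg_j}$ for some $t_j\in T_1$. For each $Q$ we try all
  $|T_1|^k=|N|$ tuples $(t_1,\ldots,t_k)$.
\end{proof}

\begin{prop}\label{prop-groups}
  The maximal subgroups of a group $G$ given by its multiplication table can be
  listed in time polynomial in $|G|$.
\end{prop}
\begin{proof}
  Take a chief series $1=N_0<\cdots<N_t=G$. If $N_j$ is the largest term contained
  in a maximal subgroup $M$, then $M/N_j$ is found by applying
  Lemma~\ref{lem-minimal} to $G/N_j$ and $N_{j+1}/N_j$.
\end{proof}

\section{Arbitrary semigroups}\label{sec-semigroups}

In this section, we describe the maximal subsemigroups that contain $Y$ and arise
from a given $\J$-class $J$. By Proposition~\ref{prop-ggr}, these are just the
maximal subsemigroups containing $\genset{(S\setminus J)\cup Y}$, and only regular
$\J$-classes need attention. So in
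Sections~\ref{sec-graph}--\ref{sec-union}, $J=I\times G\times\Lambda$ is a regular
$\J$-class and $U$ is any subsemigroup of $S$ containing $S\setminus J$. We put
$U^1=U\cup\{1\}$.

\subsection{The labelled graph}\label{sec-graph}

Rescaling a row of $P$ if necessary, we fix $i_0\in I$ and $\lambda_0\in\Lambda$
with $p_{\lambda_0,i_0}=1_G$, and we write
\[
  r_\lambda=(i_0,1_G,\lambda),\qquad l_i=(i,1_G,\lambda_0).
\]
Let $\Delta=\Delta(J,U)$ be the bipartite graph on $I\cup\Lambda$ that has an edge
$(\lambda,p,i)$, joining $\lambda$ to $i$ and labelled by $p\in G$, whenever
\[
  r_\lambda\,u\,l_i=(i_0,p,\lambda_0)\qquad\text{for some } u\in U^1.
\]
We say that $u$ \textit{witnesses} this edge. Two vertices may be joined by several
edges with different labels. The edges witnessed by $1$ are the
$(\lambda,p_{\lambda,i},i)$ with $p_{\lambda,i}\neq0$, and they form the
Graham--Houghton graph of $J$~\cite{Graham,Houghton}. In particular, $\Delta$ has
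no isolated vertices. The point of the additional edges is that they absorb all
the side conditions of~\cite[Section 3]{DMW} in the two cases where the output can
be exponentially long.

\begin{lem}\label{lem-product}
  Let $x=(j,g,\lambda)$ and $y=(i,h,\mu)$ be elements of $J$, and let $u\in U^1$.
  Then $xuy\in J$ if and only if $u$ witnesses an edge $(\lambda,p,i)$, and in
  that case $xuy=(j,gph,\mu)$.
\end{lem}
\begin{proof}
  We have $xuy=(j,g,\lambda_0)(r_\lambda ul_i)(i_0,h,\mu)$. If the middle factor
  is not in $J$, then it is strictly below $J$, and so is $xuy$. Otherwise it has
  the form $(i_0,p,\lambda_0)$ by stability, and the product is $(j,gph,\mu)$.
\end{proof}

Let $\Omega$ be a partially ordered set on which $G$ acts, on the right, by order
automorphisms. We call a function $\sigma:I\cup\Lambda\to\Omega$
\textit{admissible} if
\[
  \sigma(\lambda)p\leq\sigma(i)\qquad\text{for every edge } (\lambda,p,i)
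  \text{ of } \Delta.
\]
An edge is \textit{tight} if equality holds for it. We define
\[
  M_\sigma=(S\setminus J)\cup W_\sigma,\qquad\text{where}\qquad
  W_\sigma=\set{(i,g,\lambda)\in J}{\sigma(i)g\leq\sigma(\lambda)}.
\]

\begin{lem}\label{lem-key}
  If $\sigma$ is admissible and every vertex of $\Delta$ lies on a tight edge,
  then $M_\sigma$ is a subsemigroup of $S$ containing $U$.
\end{lem}
\begin{proof}
  Let $u=(j,g,\mu)\in U\cap J$. Choose tight edges $(\lambda,p,j)$ and
  $(\mu,q,i)$, witnessed by $v$ and $w$. Two applications of
  Lemma~\ref{lem-product} show that $vuw\in U$ witnesses the edge
  $(\lambda,pgq,i)$. Hence
  $\sigma(j)gq=\sigma(\lambda)pgq\leq\sigma(i)=\sigma(\mu)q$, and $u\in W_\sigma$.
  Thus $M_\sigma=U\cup W_\sigma$. Since $U$ is a subsemigroup containing
  $S\setminus J$, we need only consider products that lie in $J$ and have a factor
  in $W_\sigma$.

  Let $x=(j,g,\lambda)$ and $y=(i,h,\mu)$ belong to $W_\sigma$, and let $u\in U$.
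  If $xy\in J$, then $xy\in W_\sigma$, because
  \[
    \sigma(j)gp_{\lambda,i}h\leq\sigma(\lambda)p_{\lambda,i}h\leq\sigma(i)h
    \leq\sigma(\mu).
  \]
  If $xu\in J$, then $xu=(j,g',\lambda')$ by stability. Choose a tight edge
  $(\lambda',p,k)$, witnessed by $v$. Applying Lemma~\ref{lem-product} to both
  sides of $(xu)vl_k=x(uv)l_k$, we obtain an edge $(\lambda,p',k)$ with
  $g'p=gp'$. Therefore
  \[
    \sigma(j)g'p=\sigma(j)gp'\leq\sigma(\lambda)p'\leq\sigma(k)=\sigma(\lambda')p,
  \]
  and so $xu\in W_\sigma$. Similarly, if $uy=(i',h',\mu)\in J$, choose a tight edge
  $(\nu,p,i')$, witnessed by $v$. From $r_\nu v(uy)=r_\nu(vu)y$ we obtain an edge
  $(\nu,p',i)$ with $ph'=p'h$. Then
  $\sigma(i')h'=\sigma(\nu)p'h\leq\sigma(i)h\leq\sigma(\mu)$, and so
  $uy\in W_\sigma$.
\end{proof}

\subsection{Maximal subsemigroups that meet every $\H$-class}\label{sec-meet}

For a subgroup $V$ of $G$, let $\Omega_V$ be the set of right cosets of $V$,
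ordered by equality. Every edge is tight for an admissible function into
$\Omega_V$. When $S$ is a Rees $0$-matrix semigroup and $U=\{0\}$, the next two
results are Proposition 2.7 and Corollary 2.8 of~\cite{DMW} in other notation. We
show that they hold in every semigroup once the Graham--Houghton graph is replaced
by $\Delta$.

\begin{prop}\label{prop-cosets}
  The map $(V,\sigma)\mapsto M_\sigma$ is a bijection from the pairs in which
  $V\leq G$ and $\sigma:I\cup\Lambda\to\Omega_V$ is admissible with
  $\sigma(\lambda_0)=V$, onto the subsemigroups that contain $U$ and meet every
  $\H$-class of $J$. The subsemigroup $M_\sigma$ has $|V|$ elements in each
  $\H$-class of $J$, and it is maximal if and only if $V$ is a maximal subgroup of
  $G$.
\end{prop}
\begin{proof}
  Given $(V,\sigma)$, Lemma~\ref{lem-key} shows that $M_\sigma$ is a subsemigroup
  containing $U$. If $\sigma(i)=Va$ and $\sigma(\lambda)=Vb$, then
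  $(i,g,\lambda)\in M_\sigma$ if and only if $g\in a^{-1}Vb$, which gives the
  number of elements. The edge $(\lambda_0,1_G,i_0)$ forces $\sigma(i_0)=V$. Hence
  \[
    \sigma(\lambda)=\set{g}{(i_0,g,\lambda)\in M_\sigma}\qquad\text{and}\qquad
    \sigma(i)=\set{g^{-1}}{(i,g,\lambda_0)\in M_\sigma},
  \]
  and the map is injective.

  Now let $M$ be a subsemigroup that contains $U$ and meets every $\H$-class of
  $J$. Then $V=\set{g}{(i_0,g,\lambda_0)\in M}$ is a subgroup of $G$. Choose
  elements $x_\lambda=(i_0,b_\lambda,\lambda)$ and $y_i=(i,a_i^{-1},\lambda_0)$ of
  $M$, and put $\sigma(\lambda)=Vb_\lambda$ and $\sigma(i)=Va_i$. Clearly
  $\sigma(\lambda_0)=V$. If $u$ witnesses $(\lambda,p,i)$, then
  $x_\lambda uy_i=(i_0,b_\lambda pa_i^{-1},\lambda_0)\in M$, and so
  $\sigma(\lambda)p=\sigma(i)$. Thus $\sigma$ is admissible. The elements of
  $W_\sigma$ are the products $y_i(i_0,v,\lambda_0)x_\lambda$ with $v\in V$, so
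  $M_\sigma\subseteq M$. Conversely, let $s=(j,g,\mu)\in M\cap J$, and choose
  $\lambda$ and $i$ with $p_{\lambda,j}\neq0$ and $p_{\mu,i}\neq0$. Since
  $x_\lambda sy_i\in M$, we have
  $\sigma(\lambda)p_{\lambda,j}\,g\,p_{\mu,i}=\sigma(i)$. This says that
  $\sigma(j)gp_{\mu,i}=\sigma(\mu)p_{\mu,i}$, and so $s\in W_\sigma$. Hence
  $M=M_\sigma$.

  We have $M_\sigma=S$ if and only if $V=G$. If $V<V'<G$, then composing $\sigma$
  with the natural map $\Omega_V\to\Omega_{V'}$ gives a subsemigroup strictly
  between $M_\sigma$ and $S$. Conversely, a subsemigroup strictly between
  $M_\sigma$ and $S$ corresponds to a pair $(V',\sigma')$ with $V\leq V'$, and
  counting elements gives $V<V'<G$.
\end{proof}

The admissible functions are found by the spanning tree construction used
in~\cite{Graham} to normalize a Rees matrix. Let $\Delta_1,\ldots,\Delta_c$ be the
connected components of $\Delta$. In each $\Delta_k$ choose a root $v_k$ and a
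spanning tree, with $v_1=\lambda_0$. For a vertex $v$ of $\Delta_k$, let $t_v\in G$
be the product of the labels on the path in the tree from $v_k$ to $v$, a label
being inverted when its edge is crossed from $I$ to $\Lambda$. Put
\[
  G_k=\big\langle\, t_\lambda\,p\,t_i^{-1} : (\lambda,p,i)
  \text{ is an edge of } \Delta_k\big\rangle,\qquad
  F_k(V)=\set{\omega\in\Omega_V}{\omega g=\omega \text{ for all } g\in G_k}.
\]

\begin{cor}\label{cor-cosets}
  Let $V\leq G$. If $G_1\not\leq V$, then no admissible
  $\sigma:I\cup\Lambda\to\Omega_V$ has $\sigma(\lambda_0)=V$. If $G_1\leq V$, then
  these functions correspond bijectively to the tuples
  \begin{equation}\label{eq-product}
    (\omega_1,\ldots,\omega_c)\in\{V\}\times F_2(V)\times\cdots\times F_c(V),
  \end{equation}
  by the rule $\sigma(v)=\omega_kt_v$ for $v$ in $\Delta_k$.
\end{cor}
\begin{proof}
  The conditions on the edges of the trees say that $\sigma(v)=\sigma(v_k)t_v$ for
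  all $v$ in $\Delta_k$. Given this, the condition on an edge $(\lambda,p,i)$ of
  $\Delta_k$ says that $t_\lambda pt_i^{-1}$ fixes $\sigma(v_k)$.
\end{proof}

\subsection{Maximal subsemigroups that are unions of $\H$-classes}\label{sec-union}

By Propositions~\ref{prop-ggr} and~\ref{prop-cosets}, a maximal subsemigroup that
contains $U$ and an entire $\H$-class of $J$ has the form $M(A,B)$. We use this
remark twice below.

For $\lambda,\mu\in\Lambda$, write $\lambda\to\mu$ if $r_\lambda u\in L_\mu$ for
some $u\in U^1$. Since $\L$ is a right congruence, in that case
$L_\lambda u\subseteq L_\mu$, and so $\to$ is reflexive and transitive. A subset
$A$ of $\Lambda$ is \textit{closed} if $\lambda\in A$ and $\lambda\to\mu$ imply
$\mu\in A$. A \textit{source} of $\Lambda$ is a non-empty subset $\Sigma$ such that
$\Sigma=\set{\mu}{\mu\to\lambda}$ for every $\lambda\in\Sigma$. Distinct sources are
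disjoint, and the complement of a source is closed. Sources of $I$ are defined
dually, using the products $ul_i$.

\begin{lem}\label{lem-union}
  Let $A\subsetneq\Lambda$ and $B\subsetneq I$.
  \begin{enumerate}[label=\emph{(\roman*)}]
    \item If $M(A,B)$ is a subsemigroup containing $U$, then $A$ is closed and
      $A\cup B$ is an independent set of $\Delta$.
    \item If $A\cup B$ is a maximal independent set of $\Delta$, then $M(A,B)$ is a
      subsemigroup containing $U$.
    \item If $A$ is closed and $U\subseteq M(A,\varnothing)$, then
      $M(A,\varnothing)$ is a subsemigroup.
  \end{enumerate}
\end{lem}
\begin{proof}
  (i) Fix $j\in I\setminus B$ and $\nu\in\Lambda\setminus A$. Let $\lambda\in A$
  and $x=(j,1_G,\lambda)\in M(A,B)$. If $r_\lambda u\in L_\mu$ with $u\in U^1$, then
  $xu\in R_j\cap L_\mu\cap M(A,B)$, and so $\mu\in A$. If $u$ witnessed an edge
  $(\lambda,p,i)$ with $i\in B$, then $xu(i,1_G,\nu)=(j,p,\nu)$ would lie in
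  $M(A,B)$, which is false.

  (ii) Let $G$ act trivially on the chain $\Omega=\{0<1\}$. Let $\sigma$ take the
  value $1$ on $A\cup(I\setminus B)$ and $0$ elsewhere, so that $M_\sigma=M(A,B)$.
  As $A\cup B$ is independent, $\sigma$ is admissible and every edge with an end in
  $A\cup B$ is tight. Every vertex lies on such an edge, since $A\cup B$ is maximal
  and no vertex is isolated. Now apply Lemma~\ref{lem-key}.

  (iii) Here $M(A,\varnothing)=U\cup(I\times G\times A)$. Let
  $x\in I\times G\times A$. A product $sx\in J$, with $s\in S$, is $\L$-related to
  $x$. A product $xu\in J$, with $u\in U$, lies in $I\times G\times A$ because $A$
  is closed.
\end{proof}

The next proposition should be compared with~\cite[Corollary 3.11]{DMW}, in which
a maximal independent set of a different graph must satisfy four further
conditions.

\begin{prop}\label{prop-rect}
  Let $A\subseteq\Lambda$ and $B\subseteq I$ be non-empty. Then $A\cup B$ is a
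  maximal independent set of $\Delta$ if and only if $A$ and $B$ are proper and
  $M(A,B)$ is a maximal subsemigroup containing $U$.
\end{prop}
\begin{proof}
  Since no vertex is isolated, an independent set that meets both $I$ and
  $\Lambda$ contains neither of them.

  ($\Rightarrow$) By Lemma~\ref{lem-union}(ii), $M(A,B)$ is a proper subsemigroup
  containing $U$. A maximal subsemigroup containing it has the form $M(A',B')$.
  Then $A'\cup B'$ contains $A\cup B$ and is independent by
  Lemma~\ref{lem-union}(i). Hence $A'=A$ and $B'=B$.

  ($\Leftarrow$) By Lemma~\ref{lem-union}(i), $A\cup B$ extends to a maximal
  independent set $A'\cup B'$. By Lemma~\ref{lem-union}(ii), $M(A',B')$ is a proper
  subsemigroup containing $M(A,B)$, and so the two are equal.
\end{proof}

The following is the counterpart of~\cite[Corollary 3.15]{DMW}.

\begin{prop}\label{prop-side}
  Let $\varnothing\neq A\subsetneq\Lambda$. Then $M(A,\varnothing)$ is a maximal
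  subsemigroup containing $U$ if and only if $\Lambda\setminus A$ is a source and
  every $i\in I$ has a neighbour in $A$.
\end{prop}
\begin{proof}
  ($\Rightarrow$) The set $A$ is closed by Lemma~\ref{lem-union}(i). Let
  $\lambda\notin A$. The set $A'=\set{\mu}{\mu\not\to\lambda}$ is closed, contains
  $A$, and omits $\lambda$. By Lemma~\ref{lem-union}(iii) and maximality, $A'=A$.
  Hence $\Lambda\setminus A$ is a source. If some $i$ had no neighbour in $A$, then
  $A\cup\{i\}$ would extend to a maximal independent set, and
  Proposition~\ref{prop-rect} would give a larger proper subsemigroup.

  ($\Leftarrow$) The set $A$ is closed. Let $u=(j,g,\mu)\in U\cap J$, and let $v$
  witness an edge between $j$ and some $\lambda\in A$. Then $r_\lambda vu\in L_\mu$
  by Lemma~\ref{lem-product}, and so $\mu\in A$. Thus $M(A,\varnothing)$ contains
  $U$, and it is a subsemigroup by Lemma~\ref{lem-union}(iii). Let $M(A',B')$ be a
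  maximal subsemigroup containing it. By Lemma~\ref{lem-union}(i), $A\cup B'$ is
  independent, so that $B'=\varnothing$, and $A'$ is closed. A closed set that meets
  a source contains it, and $A'\neq\Lambda$. Hence $A'=A$.
\end{proof}

Putting together Propositions~\ref{prop-ggr}, \ref{prop-cosets}, \ref{prop-rect},
and~\ref{prop-side}, and the dual of the last, we obtain the main result of this
section.

\begin{thm}\label{thm-structure}
  Let $J$ be a regular $\J$-class of $S$ and let $U$ be a subsemigroup containing
  $S\setminus J$. The following is a list, without repetition, of the maximal
  subsemigroups of $S$ that contain $U$:
  \begin{enumerate}[label=\emph{(M\arabic*)}, ref=M\arabic*]
    \item\label{M1} $M_\sigma$, where $V$ is a maximal subgroup of $G$ containing
      $G_1$, and $\sigma$ is given by a tuple in~\eqref{eq-product};
    \item\label{M2} $M(A,B)$, where $A\cup B$ is a maximal independent set of
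      $\Delta$ other than $I$ and $\Lambda$;
    \item\label{M3} $M(A,\varnothing)$, where $\Lambda\setminus A$ is a source and
      every vertex in $I$ has a neighbour in $A$;
    \item\label{M4} $M(\varnothing,B)$, where $I\setminus B$ is a source and every
      vertex in $\Lambda$ has a neighbour in $B$;
    \item\label{M5} $S\setminus J$, provided that $U\neq S$ and there are none of
      types~\eqref{M1}--\eqref{M4}.
  \end{enumerate}
\end{thm}

For~\eqref{M5}, note that a proper subsemigroup $U$ lies in some maximal
subsemigroup, and that each subsemigroup of the first four types strictly contains
$S\setminus J$.

\subsection{Two examples}

\begin{ex}\label{ex-monomial}
  Let $m\geq2$, and let $S$ consist of the following $m\times m$ integer matrices:
  $0$, the signed matrix units $\pm E_{i\lambda}$, and the powers of the permutation
  matrix of an $m$-cycle. Let $J=\{\pm E_{i\lambda}\}$ and $U=S\setminus J$. The
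  principal factor of $J$ is $B(\{\pm1\},m)$, and it has $2^{m-1}$ maximal
  subsemigroups that meet every $\H$-class. However,
  $E_{1\lambda}uE_{i1}=u_{\lambda i}E_{11}$, and so $\Delta$ is a complete
  bipartite graph with all labels trivial. The only source of $\Lambda$ is
  $\Lambda$ itself, and likewise for $I$. By Theorem~\ref{thm-structure}, exactly
  one maximal subsemigroup arises from $J$, namely the set of non-negative matrices
  in $S$.
\end{ex}

\begin{ex}
  Consider the transformation semigroup $W$ and the $\J$-class $J$
  of~\cite[Example 3.7]{DMW}, with $U=\genset{W\setminus J}$. In general, $\lambda$
  and $i$ are adjacent in $\Delta$ if and only if $\lambda\to\mu$ for some $\mu$
  with $p_{\mu,i}\neq0$. From the graphs drawn in that example, the only $\L$- and
  $\R$-classes that are not adjacent in $\Delta$ are $L_{x_1}$ with $R_{x_1}$, and
  $L_{x_1x_6}$ with each of $R_{x_1}$, $R_{x_3}$, and $R_{x_7x_3}$. So the maximal
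  independent sets in~\eqref{M2} are
  \[
    \{L_{x_1},L_{x_1x_6},R_{x_1}\}\qquad\text{and}\qquad
    \{L_{x_1x_6},R_{x_1},R_{x_3},R_{x_7x_3}\}.
  \]
  These are the two sets that remain, out of seven, in~\cite[Example 3.12]{DMW}.
\end{ex}

\subsection{The algorithm}

For $Z\subseteq I$ or $Z\subseteq\Lambda$, let $Z^\perp$ be the set of vertices on
the other side of $\Delta$ that have no neighbour in $Z$. On either side,
$Z\mapsto Z^{\perp\perp}$ is a closure operator, and the maximal independent sets
of $\Delta$ are the sets $Z\cup Z^\perp$ with $Z=Z^{\perp\perp}$. Ganter's
algorithm~\cite{Ganter} lists the fixed sets of any closure operator on a
$k$-element set. It stores only the current set, and it finds the next one, or
stops, after at most $k$ evaluations of the operator and $O(k^2)$ other steps. We
use it in Algorithm~\ref{alg}.

\begin{algorithm}[ht]
  \caption{Maximal subsemigroups containing a given subset}\label{alg}
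  \begin{algorithmic}[1]
    \item[\textbf{Input:}] the multiplication table of a semigroup $S$, and a
      subset $Y$ of $S$.
    \item[\textbf{Output:}] the maximal subsemigroups of $S$ that contain $Y$.
    \For{each $\J$-class $J$ such that $U:=\genset{(S\setminus J)\cup Y}\neq S$}
      \If{$J$ is regular}
        \State compute Rees coordinates, $\Delta(J,U)$, the sources, the elements
          $t_v$, and the groups $G_k$
        \For{each maximal subgroup $V$ of $G$}
          \Comment{Proposition~\ref{prop-groups}}
          \If{$G_1\leq V$ and $F_2(V),\ldots,F_c(V)$ are non-empty}
            \State store these sets and the action of $G$ on $\Omega_V$
            \Comment{Type~\eqref{M1}}
          \EndIf
        \EndFor
        \If{some $\lambda\in\Lambda$ and $i\in I$ are not adjacent}
          \State store the adjacency matrix of $\Delta$ \Comment{Type~\eqref{M2}}
        \EndIf
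        \State store the subsemigroups of types~\eqref{M3} and~\eqref{M4}
      \EndIf
      \If{nothing has been stored for $J$}
        \State store $S\setminus J$\label{line-last}
        \Comment{$J$ is not regular, or type~\eqref{M5}}
      \EndIf
    \EndFor
    \State output every stored subsemigroup
    \State for each stored family $F_2(V),\ldots,F_c(V)$, output $M_\sigma$ for
      every tuple in~\eqref{eq-product}
    \State for each stored graph, output $M(A,B)$ for every maximal independent
      set $A\cup B\neq I,\Lambda$ \Comment{\cite{Ganter}}
  \end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm-list}]
  A subsemigroup of type~\eqref{M2} exists precisely when some $\lambda$ and $i$
  are not adjacent. So Proposition~\ref{prop-ggr} and Theorem~\ref{thm-structure}
  show that the output is correct and has no repetitions, and that every stored
  item yields at least one output.

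  The precomputation consists of the lines up to line~\ref{line-last}. The graph
  $\Delta$ and the relations $\to$ are obtained by running through the elements
  $u\in U^1$. The maximal subgroups are supplied by Proposition~\ref{prop-groups},
  and the remaining steps are routine. All this takes polynomial time and space.

  A stored subsemigroup is output in time $O(n)$. For type~\eqref{M1}, passing to
  the next tuple and tabulating $\sigma$ takes $O(|I|+|\Lambda|)$ steps, after which
  membership of each element in $M_\sigma$ is decided in constant time. For
  type~\eqref{M2}, we run Ganter's algorithm on the smaller side of $\Delta$, which
  has at most $\sqrt{n}$ vertices. One evaluation of $Z^{\perp\perp}$ takes
  $O(|I||\Lambda|)=O(n)$ steps, and only two sets are skipped in each graph. Hence
  the delay is $O(n^{3/2})$, and $O(n)$ further space suffices.
\end{proof}

\section{The number of maximal subsemigroups}\label{sec-count}

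In this section, we prove Theorem~\ref{thm-count}. For a $\J$-class $J$ of a
semigroup $S$, let $y(J)$ be the number of maximal subsemigroups arising from $J$.
If $J$ is regular, then $G$, $I$, $\Lambda$, and the number $c$ of components of
$\Delta$ refer to Section~\ref{sec-semigroups} with $U=\genset{S\setminus J}$. Every
component meets both sides, so
\begin{equation}\label{eq-c}
  c\leq\min(|I|,|\Lambda|)\leq\sqrt{|J|/|G|}.
\end{equation}
By Theorem~\ref{thm-structure}, the numbers of maximal subsemigroups of
type~\eqref{M1}, of type~\eqref{M2}, and of types~\eqref{M3} and~\eqref{M4}
together, are at most
\begin{equation}\label{eq-three}
  \sum_{V\text{ maximal}}|G:V|^{c-1},\qquad 2^{\min(|I|,|\Lambda|)}-2,
  \qquad\text{and}\qquad |I|+|\Lambda|,
\end{equation}
respectively. If there are none of these, or if $J$ is not regular, then
$y(J)\leq1$.

\begin{lem}\label{lem-lower}
  If $J$ is the non-zero $\J$-class of $B(C_7,m)$, regarded as a $\J$-class of any
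  $0$-direct union with $B(C_7,m)$ as a summand, then $y(J)=7^{m-1}+2^m-2$.
  Consequently $f(n)\geq\Phi(n-1)$.
\end{lem}
\begin{proof}
  Here $U=S\setminus J$, and only $1$ witnesses any edge. So $\Delta$ is a perfect
  matching with $m$ edges, and each $G_k$ is trivial. There are $7^{m-1}$ maximal
  subsemigroups of type~\eqref{M1}, $2^m-2$ of type~\eqref{M2}, and no others.
  Now write $n-1=7m_1^2+\cdots+7m_t^2+e$ with $0\leq e<7$, as in the recursion
  for $\Phi$. The $0$-direct union of the semigroups $B(C_7,m_j)$ and a null
  semigroup with $e$ non-zero elements has order $n$ and at least $\Phi(n-1)$
  maximal subsemigroups.
\end{proof}

The number $7$ appears for the following reason. The function $(\ln x)/\sqrt{x}$
increases up to $x=e^2$ and decreases afterwards, and
\[
  \frac{\ln6}{\sqrt6}=0.7314\ldots,\qquad
  \alpha:=\frac{\ln7}{\sqrt7}=0.7354\ldots,\qquad
  \beta:=\frac{\ln8}{\sqrt8}=0.7351\ldots.
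\]
So its value at every positive integer other than $7$ is at most $\beta$. Note also
that $\ln2<\beta$ and $\alpha/\sqrt2<\beta$. Put $q(s)=s^{\log_2s}+2s+1$, which is
increasing for $s\geq1$.

\begin{lem}\label{lem-class}
  Let $s=|J|$. If $J$ is regular and $|G|=7$, then
  $y(J)\leq7^{c-1}+q(s)e^{\beta\sqrt s}$, and otherwise
  $y(J)\leq q(s)e^{\beta\sqrt s}$. In every case
  $y(J)\leq q(s)e^{\alpha\sqrt s}$. If $J$ is the minimal ideal of $S$, then
  $y(J)\leq q(s)$.
\end{lem}
\begin{proof}
  We may assume that $J$ is regular. Let $g=|G|$. Every subgroup of $G$ is generated
  by at most $\log_2g$ elements, so $G$ has at most $s^{\log_2s}$ subgroups.
  By~\eqref{eq-c}, the three quantities in~\eqref{eq-three} are at most
  \[
    s^{\log_2s}\exp\big(\sqrt{s}\,(\ln g)/\sqrt g\big),\qquad 2^{\sqrt s},
    \qquad\text{and}\qquad 2s,
  \]
  and the first equals $7^{c-1}$ when $g=7$. This gives the first three bounds. If
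  $J$ is the minimal ideal, then $P$ has no zero entries, so $c=1$ and
  type~\eqref{M2} does not occur.
\end{proof}

\begin{lem}\label{lem-large}
  There is $r_0\geq 7$ with the following property. Let $r\geq r_0$ and
  $m=\lfloor\sqrt{r/7}\rfloor$. Let $J_1,\ldots,J_t$ be $\J$-classes, possibly of
  different semigroups, with $\sum|J_k|\leq r$ and $\sum y(J_k)\geq7^{m-1}$. Then one
  of them, say $J$, is regular with $|G|=7$ and $c=m$. Moreover, for some integer
  $d\geq0$,
  \[
    |J|=7m(m+d)\qquad\text{and}\qquad y(J)\leq7^{m-1}+2^m-2+2d.
  \]
\end{lem}
\begin{proof}
  Suppose that no $J_k$ is regular with $|G|=7$ and $c\geq m$. At most one $J_k$ has
  more than $r/2$ elements, and by Lemma~\ref{lem-class} it contributes at most
  $7^{m-2}+q(r)e^{\beta\sqrt r}$. Each of the others contributes at most
  $q(r)e^{\alpha\sqrt{r/2}}\leq q(r)e^{\beta\sqrt r}$. The total is therefore at
  most $7^{m-2}+r\,q(r)e^{\beta\sqrt r}$. Since $7^m>e^{\alpha\sqrt r}/7$ and
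  $\beta<\alpha$, this is less than $7^{m-1}$ when $r$ is large, a contradiction.

  So some class $J$ has $|G|=7$ and $c\geq m$, and~\eqref{eq-c} gives
  $c=\min(|I|,|\Lambda|)=m$. By duality we may assume that $|I|=m$ and
  $|\Lambda|=m+d$. Each component of $\Delta$ contains exactly one vertex of $I$, and
  so each $\lambda\in\Lambda$ has exactly one neighbour. This rules out
  type~\eqref{M4}. In type~\eqref{M3}, every $\lambda\notin A$ shares its component
  with a vertex of $A$. The components with two or more vertices of $\Lambda$
  contain at most $2d$ such vertices altogether, and sources are disjoint. Hence
  there are at most $2d$ subsemigroups of type~\eqref{M3}, and the bound follows
  from~\eqref{eq-three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-count}]
  Let $\Psi(r)$ be the greatest value of $\sum y(J_k)$ over all families of
  $\J$-classes, of arbitrary semigroups, whose total size is at most $r$. It is
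  finite by Lemma~\ref{lem-class}, and clearly $\Psi(r+r')\geq\Psi(r)+\Psi(r')$. We
  have $\Psi(r)\geq r$, since each non-zero element of a null semigroup is a
  $\J$-class with $y=1$, and $\Psi(r)\geq\Phi(r)$ by Lemma~\ref{lem-lower}.

  Let $r\geq r_0$, and apply Lemma~\ref{lem-large} to a family attaining $\Psi(r)$.
  Since $2d\leq\Psi(7md)$, we obtain
  \[
    \Psi(r)\leq7^{m-1}+2^m-2+2d+\Psi(r-7m^2-7md)\leq7^{m-1}+2^m-2+\Psi(r-7m^2).
  \]
  That is, $\Psi(r)-\Phi(r)\leq\Psi(r-7m^2)-\Phi(r-7m^2)$. By induction,
  $\Psi(r)\leq\Phi(r)+\Psi(r_0)$ for all $r$.

  Let $S$ have order $n$, and let its minimal ideal have order $k$. As $\Phi(k-1)$
  grows faster than $q(k)$, there is an absolute constant $C'$ with
  $q(k)\leq\Phi(k-1)+C'$. By Lemma~\ref{lem-class}, the number of maximal
  subsemigroups of $S$ is at most
  \[
    q(k)+\Psi(n-k)\leq\Psi(k-1)+\Psi(n-k)+C'\leq\Psi(n-1)+C'
    \leq\Phi(n-1)+\Psi(r_0)+C'.
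  \]
  With Lemma~\ref{lem-lower}, this proves the first assertion. Since
  $r-7m^2<14m+7$, we have $\Phi(r)=7^{m-1}+2^m+O(e^{O(\sqrt m)})$, which gives the
  order of magnitude of $f(n)$.

  Finally, let $n=7m^2+1\geq r_0$ with $m\geq2$, and let $S$ have order $n$ and
  $f(n)$ maximal subsemigroups. Apply Lemma~\ref{lem-large} to the $\J$-classes of
  $S$ with $r=n$. The resulting class $J$ has $d=0$, and so $P$ has exactly one
  non-zero entry in each row and column. In particular, $J$ is not the minimal ideal,
  and so the one remaining element of $S$ is a zero. Hence $S\cong B(C_7,m)$. As $J$
  generates $S$, every maximal subsemigroup arises from $J$, and
  Lemma~\ref{lem-lower} gives their number.
\end{proof}

\section{Performance analysis}\label{sec-performance}

In this section, we bound the total running time of Algorithm~\ref{alg}, prove
Theorem~\ref{thm-largest}, and show that two natural strengthenings of our results
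are unlikely to hold. The analysis is theoretical. The algorithm has not been
implemented, and the polynomial in Proposition~\ref{prop-groups} has high degree.
Any other method of finding maximal subgroups, such as~\cite{CH,EH}, can be used
in its place without affecting the delay.

\begin{cor}
  Algorithm~\ref{alg} runs in time $O\big(n\,7^{\sqrt{n/7}}\big)$. For every $n$
  there is a semigroup of order $n$ whose output has length
  $\Omega\big(n\,7^{\sqrt{n/7}}\big)$.
\end{cor}
\begin{proof}
  By~\eqref{eq-c} and~\eqref{eq-three}, there are at most $n2^{\sqrt n}$ outputs of
  type~\eqref{M2}. Since $\ln2<\alpha$, the time spent on these and on the
  precomputation is $o(e^{\alpha\sqrt n})$. Every other output takes time $O(n)$.
  Both statements now follow from Theorem~\ref{thm-count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-largest}]
  Run the precomputation of Algorithm~\ref{alg}. The subsemigroups stored explicitly
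  can be inspected directly, so we need only consider types~\eqref{M1}
  and~\eqref{M2} for a fixed $J$.

  In type~\eqref{M1}, the order of $M_\sigma$ depends only on $V$. Whether
  $(i,g,\lambda)\in M_\sigma$ depends on at most two entries of the tuple
  in~\eqref{eq-product}, and we can try all values of those entries. This settles
  both problems for this type.

  Some subsemigroup of type~\eqref{M2} omits $(i,g,\lambda)$ if and only if some
  maximal independent set avoids both $i$ and $\lambda$. This happens if and only if
  $i$ has a neighbour $\mu$, and $\lambda$ has a neighbour $j$, such that $\mu$ and
  $j$ are not adjacent. Indeed, a maximal independent set avoiding $i$ and $\lambda$
  contains such a pair, and any such pair extends to a maximal independent set. The
  condition is checked in polynomial time.

  It remains to find a largest subsemigroup of type~\eqref{M2}. The complement of
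  $M(A,B)$ has $|G|ab$ elements, where $a=|\Lambda\setminus A|$ and
  $b=|I\setminus B|$. Enlarging an independent set does not increase $ab$. So it
  suffices, for each non-adjacent pair $\lambda,i$, to minimize $ab$ over the
  independent sets $A\cup B$ containing that pair; for these, $a,b\geq1$. We use the
  standard device of replacing the product by linear functions. For all integers
  $1\leq w,w'\leq n$, find such a set minimizing $wa+w'b$. This is a minimum weight
  vertex cover problem in a bipartite graph, and it is solved by a maximum flow. If
  $(a^*,b^*)$ minimizes $ab$, then the set found for $(w,w')=(b^*,a^*)$ satisfies
  \[
    2\sqrt{ab\,a^*b^*}\leq b^*a+a^*b\leq2a^*b^*,
  \]
  and so it minimizes $ab$ too.
\end{proof}

Our last result shows that the maximal subsemigroups probably cannot be counted in
polynomial time, and that $|S|$ probably cannot be replaced in
Theorem~\ref{thm-list} by the size of a generating set. Both parts are short
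consequences of known hardness theorems.

\begin{prop}
  \begin{enumerate}[label=\emph{(\roman*)}]
    \item Counting the maximal subsemigroups of a semigroup given by its
      multiplication table is $\#\mathsf{P}$-complete under Turing reductions.
    \item Unless $\mathsf{P}=\mathsf{PSPACE}$, no algorithm lists the maximal
      subsemigroups of a semigroup given by generating transformations, in any
      encoding, in time polynomial in their number and the length of the input.
  \end{enumerate}
\end{prop}
\begin{proof}
  (i) Maximality can be tested in polynomial time, so the problem is in
  $\#\mathsf{P}$. Counting the independent sets of a bipartite graph $\Gamma$ is
  $\#\mathsf{P}$-complete~\cite{PB}. Attach a new leaf to every vertex of $\Gamma$.
  The maximal independent sets of the resulting bipartite graph $\Gamma'$ correspond
  bijectively to the independent sets of $\Gamma$. Let $S$ be the Rees $0$-matrix
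  semigroup over the trivial group with Graham--Houghton graph $\Gamma'$. For its
  non-zero $\J$-class we have $\Delta=\Gamma'$, so the number of maximal
  subsemigroups of type~\eqref{M2} is two less than the number of independent sets of
  $\Gamma$. All the others are found in the precomputation of Algorithm~\ref{alg}.

  (ii) It is $\mathsf{PSPACE}$-complete to decide whether a transformation $h$ lies in
  the monoid generated by transformations $g_1,\ldots,g_k$~\cite{Kozen}. We may
  assume that $g_1$ is the identity, and then the question is whether $h$ is a product
  of two or more of the $g_j$. Add new points $z_0,z_1,\ldots,z_k,\infty$. Extend
  $g_j$ to $\hat g_j$ by sending $z_0$ to $z_j$ and all other new points to $\infty$,
  and extend $h$ to $\hat h$ by sending all new points to $\infty$. Let
  $S=\genset{\hat g_1,\ldots,\hat g_k,\hat h}$. A product of two or more elements of
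  $S$ sends all new points to $\infty$. Hence the sets $S\setminus\{\hat g_j\}$ are
  $k$ distinct maximal subsemigroups, and any other maximal subsemigroup contains
  every $\hat g_j$. So $S$ has exactly $k$ maximal subsemigroups if and only if
  $\hat h\in\genset{\hat g_1,\ldots,\hat g_k}$, that is, if and only if
  $h\in\genset{g_1,\ldots,g_k}$. Running the supposed algorithm for the time it is
  allowed when there are $k$ outputs would decide this in polynomial time.
\end{proof}

\end{document}
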